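\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dE}{D_\Sigma}
\newcommand{\HH}{\mathsf H}
\newcommand{\II}{\mathsf I}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sP}{\mathsf P}
\newcommand{\tT}{\widetilde T}
\newcommand{\bx}{\mathbf x}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ep}{\epsilon}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{The Degrees of Freedom of Two-Unicast Wireless Networks with Delayed CSIT Are Undecidable}
\author{Claude}
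\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With instantaneous channel state information at the transmitters (CSIT), the sum degrees of freedom (DoF) of a layered two-unicast wireless network equal $1$, $3/2$ or $2$, and the value can be read off the network graph. We show that no comparable characterization exists when the CSIT is delayed by one time slot. We construct six-layer networks of single-antenna nodes, each with an explicit outer bound $2-1/\alpha$ on its sum DoF, such that no algorithm can decide whether the bound is tight. As a consequence, the sum DoF can fall short of such a bound by a positive amount that is smaller than any computable function of the network size. The proof shows that a single bottleneck node can force its neighbors to solve an arbitrary coded storage problem. The converse holds for all coding schemes, and the achievability uses linear ones.
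\end{abstract}

\section{Introduction}

A basic goal of network information theory is to explain the capacity of a network through the structure of its graph. For one flow, cuts give such an explanation, even in wireless networks \cite{ADT}. For two flows, the wireline problem is already as hard as the general multiple-unicast problem \cite{KATW}. That hardness relies on rates that are large multiples of the edge capacity. When each flow asks for one unit, feasibility has a graph-theoretic description \cite{WS}.

Single-antenna wireless networks appear to be on the easy side of this divide. Each flow has at most one degree of freedom (DoF), so any one relay can carry a whole message. Indeed, Shomorony and Avestimehr \cite{SA} showed that with instantaneous channel state information at the transmitters (CSIT), a layered two-unicast network has $1$, $3/2$ or $2$ sum DoF, and they separated the three cases by conditions on paths.

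Under fast fading, CSIT arrives too late to describe the current channel. Maddah-Ali and Tse \cite{MAT} showed that it remains useful, because overheard interference can be reconstructed and sent again. For layered two-unicast networks with delayed CSIT, Wang and Diggavi \cite{WD} proved that the sum DoF equal $1$ in the presence of an omniscient node and are at least $4/3$ otherwise. Vahid, Shomorony and Calderbank \cite{VSC} (see also \cite{Vahid}) then asked which values the sum DoF can take, and which graph structures limit them. They introduced $m$-bottleneck nodes, which imply bounds of the form $mD_1+D_2\le m$, and showed that $2(1-1/k)$ is a sum DoF value for every positive integer $k$. They also observed that these bounds do not suffice in general. The remaining structures, and with them a full characterization, were left to be found.

In this paper, we prove that this program cannot be completed: \emph{the sum DoF of layered two-unicast networks with delayed CSIT are undecidable}. Hence no computable catalog of bottleneck structures, finite or infinite, gives a procedure for finding the DoF of every network. We also show that the DoF values are not rational numbers with computably bounded denominators. Both statements hold for networks with six layers that have the full $2$ DoF under instantaneous CSIT.

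Undecidability is known for wireline network coding \cite{Li}, for almost multilinear matroids \cite{KY}, and for almost entropic matroids \cite{Yashfe}. The algebraic step of our proof adapts the last two works. These results concern many independent variables of prescribed sizes, whereas our networks have two messages and no links of small capacity. Our main contribution is to create such variables out of interference, and to do so exactly, so that no coding scheme can profit from the imperfections of the simulation.

\section{Problem Setting}

We use the model of \cite{VSC}. A network $\N$ is a directed graph whose nodes are partitioned into layers, with edges only from one layer to the next. The first layer is $\{s_1,s_2\}$ and the last is $\{d_1,d_2\}$. Source $s_i$ has a message $W_i$ for $d_i$, and the two messages are independent and uniform. With $\I(j)$ denoting the set of parents of node $j$, the signal received by $j$ at time $t$ is
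\begin{equation}
Y_j[t]=\sum_{i\in\I(j)}h_{i,j}[t]X_i[t]+Z_j[t].
\end{equation}
All signals are real, the noises are i.i.d.\ standard Gaussian, and each node has average power at most $P$ over a block of length $n$. The gains are independent across edges and i.i.d.\ in time, with finite variance. We assume that they have bounded densities, whereas \cite{VSC} only asks for absolute continuity. Our results hold for every such choice of fading laws, in particular for Gaussian fading.

Under delayed CSIT, a node knows at time $t$ its current incoming gains and all gains in the network up to time $t-1$. It transmits a function of these gains and of its message or its past received signals. A pair $(D_1,D_2)$ is achievable if there are achievable rates with $R_i(P)/(\frac12\log P)\to D_i$ as $P\to\infty$. The sum DoF $\dE$ are the supremum of $D_1+D_2$. Logarithms are in base $2$.

A function $g$ on the subsets of a finite set is \emph{almost entropic} if it is a limit of joint entropy functions of finite-valued random variables. These functions form a closed convex cone \cite{ZY}. We write $g(S|S')=g(S\cup S')-g(S')$. Since a conditional entropy is an average of entropies, $g(\cdot|S')$ is almost entropic whenever $g$ is.

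\section{Main Results}

\begin{theorem}\label{thm:main}
No algorithm can decide, given a layered two-unicast network $\N$ and an integer $\alpha$, whether $\dE=2-1/\alpha$ under delayed CSIT. This remains true if $\N$ is promised to have six layers, to satisfy $\dE\le2-1/\alpha$, and to have $2$ sum DoF under instantaneous CSIT.
\end{theorem}

In particular, one cannot compute from the graph a finite list of rational linear inequalities that describes the DoF region, even with auxiliary variables. The next result concerns the values themselves.

\begin{corollary}\label{cor:gap}
For every computable function $\varphi$ from the positive integers to the positive integers, there are a six-layer two-unicast network, with $M$ nodes, and an integer $\alpha\le M$ such that, under delayed CSIT,
\[
0<2-\frac1\alpha-\dE<\frac1{\varphi(M)}.
\]
Thus $\dE$ is either irrational or has denominator larger than $\varphi(M)/M$.
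\end{corollary}

Both results come from embedding the following kind of problem in a network.

\begin{definition}
A \emph{storage problem} $\Pi$ consists of finite sets of \emph{files} and \emph{servers}, and a finite list of \emph{requests} $(e,A)$, where $e$ is a file and $A$ is a nonempty set of servers.
\begin{itemize}
\item An \emph{$\eta$-code} regards each file as a vector in $\R^N$ and assigns to each server an $\R^{N'}$-valued linear function of the files, where $N\le N'\le(1+\eta)N$. For each request $(e,A)$, file $e$ must be a linear function of the contents of the servers in $A$.
\item An \emph{entropic solution} is an almost entropic function $g$ on the files and servers such that $g(S)=|S|$ for every set $S$ of files, $g(a)\le1$ for every server $a$, and $g(e|A)=0$ for every request $(e,A)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:embed}
From any storage problem $\Pi$ one can compute a six-layer two-unicast network $\N(\Pi)$ and an integer $\alpha\ge5$, no larger than the number of nodes, such that the following hold under delayed CSIT.
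\begin{enumerate}
\item[(a)] $\dE\le2-1/\alpha$.
\item[(b)] If $\dE=2-1/\alpha$, then $\Pi$ has an entropic solution.
\item[(c)] If $\Pi$ has an $\eta$-code with $\eta\le1$, then $\dE\ge(2\alpha-1)/(\alpha+\eta)$.
\end{enumerate}
Under instantaneous CSIT, $\N(\Pi)$ has $2$ sum DoF.
\end{theorem}

We illustrate the construction in Section~\ref{sec:examples} and develop the converse tool in Section~\ref{sec:windows}. Theorem~\ref{thm:embed} is proved in Section~\ref{sec:embed}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:gap} in Section~\ref{sec:main}.

\section{Motivating Examples}\label{sec:examples}

This section is informal and is not used in the proofs. We consider linear schemes and disregard noise.

\subsection{A bottleneck node limits all of its parents}

Suppose that every path to $d_1$ passes through a node $c$, and that $D_1=1-\ep$. Then $c$ can tolerate only $\ep n$ dimensions of interference. Its parents cannot cancel one another, since they do not know the current gains. Hence, whenever one of them sends a combination of $W_2$-symbols that is not yet in the span of the interference at $c$, that span grows by one dimension. This can happen in at most $\ep n$ slots, which we call the \emph{window}.

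All parents can transmit together during the window. Outside it, their $W_2$-components are confined to one common space of dimension $\ep n$. So one node imposes a small capacity on any number of relays, and it makes those that need this capacity transmit at the same time.

\subsection{Interference that poses a request}

Let $D_2=1$, and let two relays $u$ and $v$ hear both sources. After scaling, they hold vectors $\bu=\bx+\Lambda\bb$ and $\bv=\bx+\Lambda'\bb$, where $\bx$ and $\bb$ are sent by $s_1$ and $s_2$. Give them children $u_a$ and $v_e$, all heard by $c$. If $v_e$ sends $S_e\bv$ in the window, then a node that also learns $S_e\bu$ can subtract it and pass clean symbols to $d_2$. We will make the second flow depend on this, so that no $v_e$ can afford to be silent.

Now add a parent $p_f$ of $c$ that knows only $\bb$, and let its only route to $d_2$ go through a receiver that also hears $v_e$. Both nodes must use the window, so the symbols of $p_f$ are corrupted by $S_e\bx$. Since $d_2$ has no room for interference, this term has to be removed on the way, and we allow only the nodes $u_a$ with $a\in A$ to help. They cannot separate $\bx$ from $\bb$, so the window limits their help as well. Thus the vectors $S_e\bu$ act as files, the nodes $u_a$ as servers, and $p_f$ as the request $(e,A)$.

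The simulation leaks in two places. Parents of $c$ can repeat old interference outside the window, and $s_1$ has $\ep n$ spare dimensions. We will add three files and one server whose requests use up these leaks exactly.

\section{Bottleneck Windows}\label{sec:windows}

In this section, we extend the notion of a window to arbitrary codes.

\subsection{A deterministic description of the network}

We first realize the noise by subtractive dithering with a random step \cite{Schuchman,HL}. A standard Gaussian variable has the law of $\Delta\Xi$, where $\Xi$ is uniform on $(-\frac12,\frac12)$ and $\Delta/2$ is an independent chi variable with three degrees of freedom. For every node $j$ and time $t$, draw such a $\Delta$ and a uniform $\Gamma\in[0,1)$, all independently, and set
\begin{equation}\label{eq:dither}
Q_j[t]=\Big\lfloor\frac1\Delta\sum_{i\in\I(j)}h_{i,j}[t]X_i[t]+\Gamma\Big\rfloor,\qquad
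Y_j[t]=\Delta\big(Q_j[t]-\Gamma+\tfrac12\big).
\end{equation}
The fractional part discarded by the floor is uniform and independent of $\Delta$, the gains, the messages and the past. Hence \eqref{eq:dither} reproduces the Gaussian network exactly.

Let $\Theta$ collect all gains, steps and dithers, and any private randomness of the nodes. Given $\Theta$, every signal is a function of $(W_1,W_2)$. We write $Q_j=(Q_j[t])_{t\le n}$ and $T_j=(\lfloor X_j[t]\rfloor)_{t\le n}$, and $T_S=(T_j)_{j\in S}$ for a set of nodes $S$.

Let $(D_1,D_2)$ be in the closure of the achievable set. Choose a sequence of codes with $P\to\infty$, vanishing error probability, and $R_i/(\frac12\log P)\to D_i$. We will use finitely many variables, each a function of $(W_1,W_2,\Theta)$. After passing to a subsequence, the limit
\[
\HH(\cdot)=\lim\frac{H(\cdot\,|\,\Theta)}{\frac n2\log P}
\]
exists for every set of them, and $\HH$ is almost entropic. We write $\II$ for the corresponding mutual information, and we say that $X$ \emph{determines} $X'$ if $\HH(X'|X)=0$. This relation is transitive. The following properties will be used throughout.

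\begin{enumerate}
\item[(P1)] $\HH(W_i)=D_i$ and $\II(W_1;W_2)=0$. Moreover, $W_i$ determines $T_{s_i}$, $Q_j$ determines $T_j$ for each relay $j$, and $Q_{d_i}$ determines $W_i$.
\item[(P2)] $T_{\I(j)}$ determines $Q_j$. For $i\in\I(j)$, the pair $(Q_j,T_{\I(j)\setminus\{i\}})$ determines $T_i$.
\item[(P3)] $\HH(Q_j)\le1$.
\end{enumerate}

Property (P1) follows from the model and Fano's inequality. For (P2), let $h$ be the vector of gains into $j$ in one slot. The unknown integer is the floor of a number in a known interval, whose length is at most $\|h\|_1/\Delta$ in the first case and $(\Delta+\|h\|_1)/|h_{i,j}|$ in the second. The logarithms of these lengths are integrable, so the uncertainty is $O(1)$ bits per slot. For (P3), an integer variable $Q$ has entropy at most $\log(1+\E|Q|)+O(1)$, and the time average of $\E|Q_j[t]|$ is $O(\sqrt P)$.

\subsection{The window lemma}

For linear schemes, Lashgari, Avestimehr and Suh \cite{LAS} used the set of slots in which a receiver can already recover all inputs. The window is the complement of this set. A general code may behave differently at different power levels, so our window will consist of the lowest $\kappa[t]$ bits above the noise level in each slot $t$. We bound collision probabilities as in the aligned images argument of Davoodi and Jafar \cite{DJ}, and we choose the scale as in the theory of dimension profiles of projections \cite{FH}. Below, $c_0$ denotes constants that depend only on the fading laws and the number of parents.

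\begin{lemma}\label{lem:oneshot}
Let $X\in\R^q$ take finitely many values and be independent of $\theta=(h,\Delta,\Gamma)$, and let $Q=\lfloor h\cdot X/\Delta+\Gamma\rfloor$. There is an integer $\kappa=\kappa(X)\ge0$ such that $\widetilde X=(\kappa,\lfloor X/2^\kappa\rfloor)$ satisfies
\begin{align}
\E\kappa&\le H(Q|\theta)+6\log(1+\E\kappa)+c_0,\label{eq:one1}\\
H(\widetilde X|Q,\theta)&\le6\log(1+\E\kappa)+c_0.\label{eq:one2}
\end{align}
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $X$. For $\ell\ge0$, let $B_\ell(x)$ be the dyadic cube of side $2^\ell$ that contains $x$, and let $B^+_\ell(x)$ be the union of this cube and its $3^q-1$ neighbors. Define $\kappa(x)$ as the least $\ell$ that maximizes
\[
(\ell+1)^2\,2^{-\ell}\,\nu(B^+_\ell(x)).
\]

Two points $x\ne x'$ give the same output only if $|h\cdot(x-x')|<\Delta$. Since the gains are independent with bounded densities, this has probability at most $c_0/\|x-x'\|_\infty$. Let $\ell$ be the least index with $x'\in B_\ell^+(x)$. Then $\ell=0$ or $\|x-x'\|_\infty\ge2^{\ell-1}$, and in both cases the probability is at most $c_02^{-\ell}$. As $\sum_\ell(\ell+1)^{-2}<2$, we get
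\[
\E_\theta\,\nu\{x':Q(x')=Q(x)\}\le c_0\sum_{\ell\ge0}2^{-\ell}\nu(B_\ell^+(x))
\le2c_0(\kappa+1)^22^{-\kappa}\nu(B^+_\kappa(x)),
\]
where $\kappa=\kappa(x)$. By Jensen's inequality,
\begin{equation}\label{eq:a}
H(Q|\theta)\ge\E\kappa-\E\log\nu(B_\kappa^+(X))-2\E\log(\kappa+1)-c_0.
\end{equation}
For each fixed $\ell$, summing over cubes gives $\E[\nu(B^+_\ell(X))/\nu(B_\ell(X))]\le3^q$. Hence $(\kappa+1)^{-2}\nu(B^+_\kappa(X))/\nu(B_\kappa(X))$ has mean at most $2\cdot3^q$, and
\begin{equation}\label{eq:b}
\E\log\nu(B^+_\kappa(X))\le\E\log\nu(B_\kappa(X))+2\E\log(\kappa+1)+c_0.
\end{equation}
The weights $\frac12(\ell+1)^{-2}\nu(B)$, over all $\ell$ and all cubes $B$ of side $2^\ell$, sum to less than one. Therefore
\begin{equation}\label{eq:c}
H(\widetilde X)\le-\E\log\nu(B_\kappa(X))+2\E\log(\kappa+1)+1.
\end{equation}
Combining \eqref{eq:a}--\eqref{eq:c} yields
\[
H(Q|\theta)\ge\E\kappa+H(\widetilde X)-6\log(1+\E\kappa)-c_0,
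\]
which implies \eqref{eq:one1}. Finally, $H(Q|\widetilde X,\theta)\le\E\log(2+2^\kappa\|h\|_1/\Delta)\le\E\kappa+c_0$. Substituting the last two bounds in $H(\widetilde X|Q,\theta)=H(\widetilde X)+H(Q|\widetilde X,\theta)-H(Q|\theta)$ gives \eqref{eq:one2}.
\end{proof}

\begin{lemma}\label{lem:window}
Let $c$ be a node, let $W\in\{W_1,W_2\}$, and let $\omega=\HH(Q_c|W)$. Under delayed CSIT, there are variables $\tT_i$, $i\in\I(c)$, such that
\begin{enumerate}
\item[(i)] $T_i$ determines $\tT_i$;
\item[(ii)] $\HH(\tT_{\I(c)}|W)\le\omega$;
\item[(iii)] $\HH(T_i|\tT_i)\le\omega$, and $\HH(Q_r|\tT_{\I(r)})\le\omega$ for every node $r$ with $\emptyset\ne\I(r)\subseteq\I(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix one code in the sequence. Let $\theta[t]$ consist of the gains into $c$, the step and the dither of $c$ at time $t$. Condition on $W$, on $Q_c[1],\dots,Q_c[t-1]$, and on all of $\Theta$ except $\theta[t]$. Because the CSIT is delayed, these past outputs and the inputs $X_{\I(c)}[t]$ are functions of the messages and of $\Theta\setminus\theta[t]$. So, under this conditioning, $\theta[t]$ keeps its law and is independent of the finite-valued vector $X_{\I(c)}[t]$. Lemma~\ref{lem:oneshot} gives an integer $\kappa[t]$, which is a function of $(W_1,W_2,\Theta)$. Define
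\[
\tT_i=\big(\kappa[t],\lfloor X_i[t]/2^{\kappa[t]}\rfloor\big)_{t\le n},\qquad
\bar\kappa=\frac1n\sum_t\E\kappa[t].
\]

Inequality \eqref{eq:one1} implies $\E\kappa\le2H(Q|\theta)+c_0$, so $\bar\kappa=O(\log P)$. We now average \eqref{eq:one1} and \eqref{eq:one2} over the conditioning and sum over $t$. The chain rule and the concavity of the logarithm give
\begin{align}
n\bar\kappa&\le H(Q_c|W,\Theta)+O(n\log\log P),\label{eq:w1}\\
H(\tT_{\I(c)}|Q_c,W,\Theta)&=O(n\log\log P).\label{eq:w2}
\end{align}
The sequence $(\kappa[t])_t$ has entropy at most $n\log(1+\bar\kappa)+O(n)=O(n\log\log P)$, and $\tT_i$ is a function of this sequence and $T_i$. This proves (i), and \eqref{eq:w2} proves (ii). Given $\Theta$ and the conditioning variables in (iii), the unknown integer in slot $t$ has entropy at most $\E\kappa[t]+O(1)$. Hence (iii) follows from \eqref{eq:w1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:embed}}\label{sec:embed}

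\subsection{The network}

Number the files of $\Pi$ as $4,\dots,k$. Add three files $1,2,3$, a server $a_0$, and the requests $(1,\{a_0\})$, $(2,\{a_0\})$ and $(3,\{a_0\})$. Let $\A$ be the enlarged set of servers. List the requests as $(e_f,A_f)$, $f=1,\dots,m$, repeating some of them so that $m\ge k+2|\A|$. Set
\[
\alpha=k+m+3.
\]
The network $\N(\Pi)$ has the sources in layer $1$ and the following further nodes.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l}
Layer & Node & Parents\\ \hline
2 & $c_1$ & $s_1$\\
  & $u$ and $v$ & $s_1,s_2$\\
  & $p$ & $s_2$\\ \hline
3 & $c_2$ & $c_1$\\
  & $u_a$ for $a\in\A$, and $u'_0,\dots,u'_k$ & $u$\\
  & $v_1,\dots,v_k$ & $v$\\
  & $p_0,\dots,p_m$ & $p$\\ \hline
4 & $c_3$ & all of layer 3\\
  & $r_f$ for $1\le f\le m$ & $v_{e_f},\,p_f$\\
  & $\hat u_{f,a}$ for $1\le f\le m$, $a\in A_f$ & $u_a$\\
  & $\hat u'_e$ for $0\le e\le k$ & $u'_e$\\
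  & $\hat v_e$ for $1\le e\le k$ & $v_e$\\ \hline
5 & $c_4$ & $c_3$\\
  & $o_0$ & all $\hat u'_e$ and all $\hat v_e$\\
  & $o_f$ for $1\le f\le m$ & $r_f$ and all $\hat u_{f,a}$, $a\in A_f$\\ \hline
6 & $d_1$ & $c_4$\\
  & $d_2$ & $o_0,\dots,o_m$
\end{tabular}
\end{center}

The node $c_3$ is the bottleneck, and it is the only child of $p_0$. With instantaneous CSIT, $p_0$ can cancel the signal of $p_1$ at $c_3$. If all other nodes off the paths $s_1,c_1,c_2,c_3,c_4,d_1$ and $s_2,p,p_1,r_1,o_1,d_2$ are silent, these paths are then free of interference and give $2$ DoF. From now on the CSIT is delayed.

\subsection{The outer bound}

Let $(D_1,D_2)$ be in the closure of the achievable set, and put $\ep=1-D_1$ and $\delta=1-D_2$. Let $\sU$ and $\sV$ be the sets of children of $u$ and $v$, and let $\sP=\{p_1,\dots,p_m\}$.

Since $Q_{c_3}$ determines $W_1$ and $Q_{d_2}$ determines $W_2$, (P3) gives
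\begin{equation}\label{eq:spare}
0\le\HH(Q_{c_3}|W_1)\le\ep,\qquad0\le\HH(Q_{d_2}|W_2)\le\delta.
\end{equation}
By (P2), $(W_1,Q_u)$ determines $T_{s_1}$ and $T_{s_2}$, hence all later signals, and hence $W_2$. Thus $\HH(Q_u|W_1)\ge D_2$ and $\II(W_1;Q_u)\le\delta$. The same argument applies with the messages exchanged, and to $v$. Since $Q_u$ and $Q_v$ determine $T_\sU$ and $T_\sV$, respectively,
\begin{equation}\label{eq:mixed}
\II(W_1;T_\sU),\ \II(W_1;T_\sV)\le\delta,\qquad
\II(W_2;T_\sU),\ \II(W_2;T_\sV)\le\ep.
\end{equation}
Also, $W_2$ determines $T_\sP$, so $\II(W_1;T_\sP)=0$.

Apply Lemma~\ref{lem:window} to $c_3$ and $W_1$, for which $\omega\le\ep$. Parts (i) and (ii), together with the bounds just obtained, give
\begin{equation}\label{eq:tops}
\HH(\tT_\sU)\le\ep+\delta,\qquad\HH(\tT_\sV)\le\ep+\delta,\qquad\HH(\tT_\sP)\le\ep.
\end{equation}
Part (iii) then gives
\begin{equation}\label{eq:groups}
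\HH(T_\sV)\le(k+1)\ep+\delta,\qquad\HH(T_\sP)\le(m+1)\ep.
\end{equation}
The triple $(T_\sU,T_\sV,T_\sP)$ determines $Q_{d_2}$, so
\begin{equation}\label{eq:outer}
D_2=\II(W_2;T_\sU,T_\sV,T_\sP)\le\II(W_2;T_\sU)+\HH(T_\sV)+\HH(T_\sP)\le\alpha\ep+\delta.
\end{equation}
Equivalently, $\alpha(\ep+\delta)\ge1+(\alpha-2)\delta$. This proves (a). It also shows that $D_1+D_2=2-1/\alpha$ is possible only if $\delta=0$ and $\ep=1/\alpha$.

\subsection{Tightness gives an entropic solution}

Suppose that $\dE=2-1/\alpha$. By compactness, we may take $\delta=0$ and $\ep=1/\alpha$ above. Then \eqref{eq:outer} holds with equality, and so
\begin{equation}\label{eq:full}
\HH(T_\sV)=(k+1)\ep.
\end{equation}
By \eqref{eq:spare}, Lemma~\ref{lem:window} applies to $d_2$ and $W_2$ with $\omega=0$. It shows that $W_2$ determines every $T_{o_f}$.

Fix a request $f$, and define
\[
\Omega_f=\big(T_\sU,T_\sV,\tT_\sP,T_{\sP\setminus\{p_f\}}\big),\qquad
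K_f=\big(\tT_\sU,\tT_\sV,\tT_\sP,(T_{u_a})_{a\in A_f}\big).
\]
As in \eqref{eq:outer},
\[
\II(W_2;\Omega_f)\le\ep+(k+1)\ep+\ep+(m-1)\ep=1-\ep.
\]
Now $\Omega_f$ determines $T_{o_{f'}}$ for every $f'\ne f$, including $f'=0$. Hence $(\Omega_f,T_{o_f})$ determines $W_2$. Since $\Omega_f$ also determines $K_f$,
\[
\HH(T_{o_f}|K_f)\ge\HH(T_{o_f}|\Omega_f)\ge\HH(W_2|\Omega_f)\ge\ep.
\]
On the other hand, $(Q_{r_f},K_f)$ determines $T_{o_f}$, and $\HH(Q_{r_f}|K_f)\le\ep$ by Lemma~\ref{lem:window}(iii). It follows that
\[
\HH(Q_{r_f}|T_{o_f},K_f)=\HH(Q_{r_f}|K_f)-\HH(T_{o_f}|K_f)=0.
\]
Thus $(W_2,K_f)$ determines $Q_{r_f}$. It determines $T_{p_f}$ too, so (P2) at $r_f$ gives
\begin{equation}\label{eq:request}
\HH(T_{v_{e_f}}|W_2,K_f)=0.
\end{equation}

Identify file $e$ with $T_{v_e}$ and server $a$ with $T_{u_a}$, and consider the almost entropic function
\[
g(\cdot)=\alpha\,\HH(\cdot\,|\,W_2,\tT_\sU,\tT_\sV).
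\]
By Lemma~\ref{lem:window}(iii), $g$ is at most $1$ on each file and each server. Since $W_2$ determines $\tT_\sP$, \eqref{eq:request} says that $g(e_f|A_f)=0$. By \eqref{eq:mixed}, \eqref{eq:tops} and \eqref{eq:full},
\[
g(\{1,\dots,k\})\ge\alpha\big(\HH(T_\sV)-\II(W_2;T_\sV)-\HH(\tT_\sU)-\HH(\tT_\sV)\big)\ge k-2.
\]
The three added requests give $g(\{1,2,3\})\le g(a_0)\le1$. Therefore $g(\{4,\dots,k\})\ge k-3$, which forces $g(S)=|S|$ for all $S\subseteq\{4,\dots,k\}$. So $g$ restricts to an entropic solution of $\Pi$, and (b) follows.

\subsection{Achievability}

Fix an $\eta$-code for $\Pi$ with dimensions $N$ and $N'\le2N$. We send $J$ frames, each of $\alpha N+N'-N$ slots, and each hop runs one frame behind the previous hop. We first describe the scheme without noise or power constraints, and restore them at the end.

\medskip\noindent{\bf Transmission strategy for the first two hops:}
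In each frame, $s_2$ sends $\alpha N$ new symbols. Source $s_1$ sends $\alpha-1$ new vectors in $\R^N$, followed by the negative of their sum. Let $\bx,\bb\in\R^{J\alpha N}$ list everything sent by $s_1$ and $s_2$. Let $C_j$ be the $N\times J\alpha N$ matrix that equals $[I\ \cdots\ I]$ on the columns of frame $j$ and is zero elsewhere, so that $C_j\bx=0$. Dividing by their gains from $s_1$, relays $u$ and $v$ obtain
\[
\bu=\bx+\Lambda\bb,\qquad\bv=\bx+\Lambda'\bb,
\]
where $\Lambda$ and $\Lambda'$ are diagonal and their diagonal entries have a joint density. The second hop has no interference, and each node in layer $2$ forwards its symbols to its children.

\medskip\noindent{\bf Transmission strategy for the third hop:}
Frame $j$ uses $N\times J\alpha N$ matrices $S_{0,j},\dots,S_{k,j}$ and $\Phi_{0,j},\dots,\Phi_{m,j}$. The $\Phi_{f,j}$, and the $S_{e,j}$ with $e\ge3$, are drawn in advance, with independent standard Gaussian entries on the columns of frame $j$ and zeros elsewhere. The others are
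\[
S_{0,j}=L_{j-1}\Lambda'^{-1},\qquad S_{1,j}=C_j,\qquad S_{2,j}=L_{j-1}\Lambda^{-1},
\]
where $L_0=0$ and $L_j$ is defined below. Each $u_a$ with $a\ne a_0$ computes the content of server $a$ for the files $S_{4,j}\bu,\dots,S_{k,j}\bu$. The frame has three phases, and nodes not mentioned in a phase are silent.

\begin{enumerate}
\item In the first $N$ slots, $v_e$ sends $S_{e,j}\bv$, $u'_e$ sends $S_{e,j}\bu$, $p_f$ sends $\Phi_{f,j}\bb$, and $u_{a_0}$ sends $S_{3,j}\bu$. Every other $u_a$ sends the first $N$ coordinates of its content. Node $c_3$ receives $L_j\bb$ plus a linear function of $\bx$, and this defines $L_j$. The matrix $L_j$ is supported on frames $1,\dots,j$. By delayed CSIT, all nodes know it when the phase ends.
\item In the next $N'-N$ slots, each $u_a$ with $a\neq a_0$ sends the rest of its content.
\item In the last $(\alpha-1)N$ slots, $c_2$ sends the new symbols of $s_1$ from frame $j$. During three disjoint groups of $N$ of these slots, respectively, $u_{a_0}$ sends $S_{2,j+1}\bu$, $v_1$ sends $S_{0,j+1}\bv$, and $p_1$ sends $L_j\bb$.
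\end{enumerate}

\noindent{\bf Decoding of the first flow:}
Each of the three extra signals in phase 3 equals $L_j\bb$ plus a linear function of $\bx$. So $c_3$ can eliminate $\bb$ using what it received in phase 1. After removing the symbols of earlier frames, it has $(\alpha-1)N$ equations in the $(\alpha-1)N$ new symbols, with a matrix $G+G'$. Here $G$ is diagonal and contains the gains from $c_2$ in phase 3, while $G'$ does not depend on these gains. The determinant is a polynomial in these gains in which their product has coefficient $1$, so it is almost surely nonzero. Thus $c_3$ recovers the symbols of every frame, and passes them through $c_4$ to $d_1$.

\medskip\noindent{\bf Transmission strategy for the last two hops:}
The parents of each $o_f$ have no other children, and they take turns forwarding their useful symbols to it. Per frame, this requires $(2k+2)N$ slots for $o_0$ and at most $(2|\A|+2)N$ slots for each other $o_f$. Both numbers are at most $\alpha N$.

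After frame $j$, node $o_0$ knows $S_{e,j}\bu$ and $S_{e,j}\bv$ for $0\le e\le k$, since $v_1$ sent $S_{0,j}\bv$ in the previous frame. It sends to $d_2$ the $k+2$ vectors
\[
C_j\bu=C_j\Lambda\bb,\qquad C_j\bv=C_j\Lambda'\bb,\qquad
S_{e,j}(\bv-\bu)=S_{e,j}(\Lambda'-\Lambda)\bb\quad(e\ne1).
\]
For $f\ge1$ and $e=e_f$, node $o_f$ learns from $r_f$ a vector $FS_{e,j}\bv+F'\Phi_{f,j}\bb$, where $F$ and $F'$ are diagonal matrices of gains. If $e=1$, it forwards this vector. Otherwise it knows $S_{e,j}\bu$, through the storage code if $e\ge4$ and from $u_{a_0}$ if $e\in\{2,3\}$. It then forwards $FS_{e,j}(\bv-\bu)+F'\Phi_{f,j}\bb$. In both cases $d_2$ can remove the first term and obtain $\Phi_{f,j}\bb$. Node $o_1$ also forwards $L_j\bb$, which $r_1$ received without interference in phase 3. Altogether $(k+2+m+1)N=\alpha N$ symbols per frame go to $d_2$, one per slot.

\medskip\noindent{\bf Decoding of the second flow:}
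For each $j<J$, destination $d_2$ knows the products of $\bb$ with the $\alpha$ matrices
\begin{equation}\label{eq:list}
\begin{gathered}
C_j\Lambda,\quad C_j\Lambda',\quad L_j,\quad L_j\Lambda'^{-1}(\Lambda'-\Lambda),\quad L_j\Lambda^{-1}(\Lambda'-\Lambda),\\
S_{e,j}(\Lambda'-\Lambda)\ \ (3\le e\le k),\qquad\Phi_{f,j}\ \ (1\le f\le m).
\end{gathered}
\end{equation}
The fourth and fifth arrive in frame $j+1$. All are supported on frames $1,\dots,j$. So $d_2$ can decode frames $1,\dots,J-1$ in order, provided that the $\alpha N\times\alpha N$ matrix formed by the frame-$j$ columns of \eqref{eq:list} is invertible.

On these columns, $L_j$ equals an invertible diagonal matrix times $\Phi_{0,j}$, plus terms that do not involve $\Phi_{0,j}$. Given the gains, the frame-$j$ blocks of $L_j$, of $S_{3,j},\dots,S_{k,j}$ and of $\Phi_{1,j},\dots,\Phi_{m,j}$ therefore have a joint density. The determinant is a polynomial in these blocks, so it suffices to make it nonzero for one choice of them.

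Choose $[I\ \cdots\ I]$ for the block of $L_j$. After row operations, the first line of \eqref{eq:list} splits into $N$ matrices of size $5\times\alpha$. Their columns are
\[
(\lambda,\ \lambda',\ 1,\ \lambda/\lambda',\ \lambda'/\lambda)^{\mathsf T},
\]
where $(\lambda,\lambda')$ runs over the entries of $(\Lambda,\Lambda')$ in $\alpha\ge5$ different slots. These five Laurent monomials are linearly independent, so each matrix has rank $5$ for almost all gains. Since $\Lambda'-\Lambda$ is almost surely invertible, the rows in the second line of \eqref{eq:list} can be chosen freely to complete a basis. Hence decoding succeeds almost surely. By Fubini's theorem, we can fix the Gaussian matrices so that both flows are decoded for almost all gains.

\medskip\noindent{\bf Noise and power:}
With noise present, each transmitted signal is a linear form in the information symbols and the noises. Its coefficients are almost surely finite, are known to the sender, and do not depend on $P$. Fix $\beta>0$, use Gaussian symbols of variance $P/\beta^2$, and let a node be silent whenever its coefficient vector has norm above $\beta$. For $P\ge\beta^2$, this meets the power constraint.

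Consider the event that no node is silenced in this way and that all decoded symbols have noise variance at most $\beta^2$. It depends only on the gains, and its probability tends to $1$ as $\beta\to\infty$. On this event each decoded symbol carries $\frac12\log P-O(1)$ bits. We code over independent repetitions of the scheme and let $P$, $\beta$ and $J$ tend to infinity in this order. The DoF pair approaches
\[
\Big(\frac{(\alpha-1)N}{\alpha N+N'-N},\ \frac{\alpha N}{\alpha N+N'-N}\Big).
\]
This proves (c) and completes the proof of Theorem~\ref{thm:embed}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Parts (b) and (c) of Theorem~\ref{thm:embed} use different notions of a solution. We therefore need storage problems that either have $\eta$-codes for all $\eta>0$ or have no entropic solution, with no algorithm to tell which. We follow K\"uhne and Yashfe \cite{KY}, who encoded a sofic group in a Dowling geometry, and Yashfe \cite{Yashfe}, who recovered the group from an almost entropic representation by a Desargues-type argument. We give the argument in full in the form that we need. It rests on two known facts.

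\begin{fact}\label{fact:group}
There is a finitely presented solvable group $\mathcal G$ with undecidable word problem \cite{Kh}. Like every solvable group, it is sofic \cite{Pestov}. That is, for each finite $E\subseteq\mathcal G$ and $\gamma>0$, there are $N$ and $N\times N$ permutation matrices $\pi(\sigma)$, $\sigma\in E$, with two properties. If $\sigma,\tau,\sigma\tau\in E$, then $\pi(\sigma)\pi(\tau)$ and $\pi(\sigma\tau)$ differ in at most $\gamma N$ columns. If $\sigma\ne\tau$, then $\pi(\sigma)$ and $\pi(\tau)$ agree in at most $\gamma N$ columns.
\end{fact}

\begin{fact}[Ahlswede--K\"orner lemma; {\cite[Lemma 5]{MMRV}}, see also \cite{BFP}]\label{fact:AK}
Let $g$ be almost entropic, and let $X,X',Y$ be subsets of its ground set. Then $g$ has an almost entropic extension by one element $z$ such that $g(z|X\cup X')=0$ and $g(S|z)=g(S|Y)$ for $S\in\{X,X',X\cup X'\}$.
\end{fact}

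Let $w$ be a nonempty word in the generators of $\mathcal G$ and their inverses. Introduce a symbol $\iota$ for the identity, and one symbol for each generator, each inverse, and each nonempty prefix of $w$ or of a relator. Impose the following relations, all of the form $\sigma\tau=\rho$:
\begin{itemize}
\item $\iota\sigma=\sigma$ and $\sigma\iota=\sigma$ for each symbol $\sigma$;
\item a generator times its inverse, in either order, equals $\iota$;
\item a prefix times the next letter equals the next prefix;
\item $\sigma\iota=\iota$ for each relator $\sigma$.
\end{itemize}
These relations present $\mathcal G$ as a semigroup.

The storage problem $\Pi_w$ has five files $y_0,\dots,y_4$. Its servers are $\bar y_0,\dots,\bar y_4$, one server $\zeta$, and servers $\sigma_{ij}$ and $\sigma^+_{ij}$ for each symbol $\sigma$ and each ordered pair of distinct $i,j\in\{1,2,3,4\}$. Writing $A\to e$ for the request $(e,A)$, its requests are
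\begin{enumerate}
\item[(R1)] $\bar y_i\to y_i$, for $0\le i\le4$;
\item[(R2)] $\bar y_i,\sigma_{ij}\to y_j$ and $\bar y_j,\sigma_{ij}\to y_i$;
\item[(R3)] $\sigma_{ij},\sigma^+_{ij}\to y_0$ and $\bar y_0,\bar y_i,\sigma^+_{ij}\to y_j$;
\item[(R4)] $\sigma_{ij},\tau_{jl},\rho^+_{il}\to y_0$, for each relation $\sigma\tau=\rho$ and all distinct $i,j,l$;
\item[(R5)] $\iota_{12},w_{12},\iota_{34},w_{34},\zeta\to y_i$, for $1\le i\le4$.
\end{enumerate}

\begin{lemma}\label{lem:yes}
If $w\ne1$ in $\mathcal G$, then for every $\eta>0$, $\Pi_w$ has an $\eta$-code with rational coefficients.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:group} to the elements named by the symbols. By taking two copies of $\pi$, we may assume that $N$ is even. Store
\[
\bar y_i=y_i,\qquad\sigma_{ij}=y_i-\pi(\sigma)y_j,\qquad\sigma^+_{ij}=\sigma_{ij}+y_0.
\]
Then (R1)--(R3) are satisfied. For (R4), we have
\[
\rho^+_{il}-\sigma_{ij}-\pi(\sigma)\tau_{jl}=y_0+\big(\pi(\sigma)\pi(\tau)-\pi(\rho)\big)y_l,
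\]
and the matrix in parentheses has rank at most $\gamma N$. In (R5), the servers provide $(\pi(w)-\pi(\iota))y_2$ and $(\pi(w)-\pi(\iota))y_4$. The rank of $\pi(w)-\pi(\iota)$ is $N$ minus the number of cycles of $\pi(\iota)^{-1}\pi(w)$. This permutation has at most $\gamma N$ fixed points, so the rank is at least $(1-\gamma)N/2$. If $\zeta$ stores $N/2$ suitable coordinates of each of $y_2$ and $y_4$, at most $\gamma N$ further linear forms are needed to recover $y_2$ and $y_4$, and then $y_1$ and $y_3$.

So each request lacks at most $\gamma N$ rational linear forms. Append these forms to one of its servers, and pad all servers to a common length. For small enough $\gamma$, the result is an $\eta$-code.
\end{proof}

\begin{lemma}\label{lem:no}
If $w=1$ in $\mathcal G$, then $\Pi_w$ has no entropic solution.
\end{lemma}

\begin{proof}
Suppose that $g$ is an entropic solution. Write $x\in\cl(S)$ if $g(x|S)=0$, and call two elements \emph{equivalent} if each is in the closure of the other. Call two sets \emph{independent} if $g$ of their union is the sum of their $g$-values. By (R1), $\bar y_i$ is equivalent to $y_i$.

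\emph{Links.} For distinct $i,j\in\{1,2,3,4\}$, a \emph{link} on $\{i,j\}$ is an element $x$ with $g(x)=1$ and $\cl(x,y_i)=\cl(x,y_j)=\cl(y_i,y_j)$. By (R2), each $\sigma_{ij}$ is a link. Consider $q$ links along a path with $q+1$ distinct vertices. Together with the file at any one vertex, they determine all $q+1$ files on the path. Hence their joint $g$-value is $q$, and they are independent of each single file on the path. We will combine this with the following observation.
\begin{quote}
$(*)$ If two links on $\{i,j\}$ are jointly independent of $y_i$, they are equivalent. If three links on the sides of a triangle $\{i,j,l\}$ are jointly independent of $y_i$, each is in the closure of the other two.
\end{quote}
Indeed, conditioning on $y_i$ bounds their joint $g$-value by $g(y_j)=1$ and by $g(y_j,y_l)=2$, respectively.

A \emph{system} is a family $\sigma=(\sigma_{ij})_{i\ne j}$ in which $\sigma_{ij}$ is a link on $\{i,j\}$, taken up to equivalence. For systems, we write $\sigma\tau=\rho$ if $\rho_{il}\in\cl(\sigma_{ij},\tau_{jl})$ for all distinct $i,j,l$. By $(*)$, there is at most one such $\rho$.

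\emph{The relations hold.} Let $\sigma\tau=\rho$ be a relation, and put $x=\rho_{il}$ and $x^+=\rho^+_{il}$. Let $S$ be either $\{x\}$ or $\{\sigma_{ij},\tau_{jl}\}$. Then $S$ is independent of $y_0$, and $y_0\in\cl(S,x^+)$ by (R3) or (R4). So
\[
g(x^+|S,y_0)=g(x^+|S)-g(y_0|S)\le0,
\]
that is, $x^+\in\cl(S,y_0)$. The second request in (R3) gives $g(x^+|y_0)=1$. Together with $x^+\in\cl(x,y_0)$, this implies $x\in\cl(x^+,y_0)\subseteq\cl(\sigma_{ij},\tau_{jl},y_0)$. As $y_0$ is independent of all links together, $x\in\cl(\sigma_{ij},\tau_{jl})$. Thus the systems of the symbols satisfy all the relations. In particular they are \emph{coherent}, meaning that $\iota\sigma=\sigma\iota=\sigma$.

\emph{Products exist.} Let $\sigma$ and $\tau$ be coherent systems. Fix $i\ne l$, let $j$ and $j'$ be the other two indices, and put
\[
X=\{\sigma_{ij},\tau_{jl}\},\qquad X'=\{\sigma_{ij'},\tau_{j'l}\},\qquad Y=\{y_i,y_l\}.
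\]
By coherence, $X\cup X'\subseteq\cl(\sigma_{ij},\iota_{jj'},\tau_{j'l})$. Since $X\cup X'$ contains a path of three links, $g(X\cup X')=3$. Also $g(X)=g(X')=2$, $g(X|Y)=g(X'|Y)=1$ and $g(X\cup X'|Y)=2$.

The element $z$ of Fact~\ref{fact:AK} therefore has $g(z)=3-2=1$ and $g(X,z)=g(X',z)=2$. So $z$ is in both $\cl(X)$ and $\cl(X')$. By submodularity,
\[
g(z|Y)\le g(X|Y)+g(X'|Y)-g(X\cup X'|Y)=0.
\]
Being in $\cl(X)$, the element $z$ is independent of $y_i$ and of $y_l$. Hence it is a link on $\{i,l\}$, which we call $\rho_{il}$. Doing this for all ordered pairs gives an almost entropic extension in which $\sigma\tau=\rho$.

The system $\rho$ is coherent. The links $\rho_{il},\iota_{lj'},\rho_{ij'}$ all lie in the closure of the path $\sigma_{ij},\tau_{jl},\iota_{lj'}$, so $(*)$ gives $\rho\iota=\rho$. Likewise, $\iota_{j'i},\rho_{il},\rho_{j'l}$ lie in the closure of the path $\iota_{j'i},\sigma_{ij},\tau_{jl}$, so $\iota\rho=\rho$.

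\emph{Conclusion.} A countable chain of such extensions yields a family of coherent systems that contains those of the symbols and is closed under products. The product is associative. To see this, note that the $(i,l)$-links of $(\sigma\tau)\rho$ and $\sigma(\tau\rho)$ both lie in the closure of the path $\sigma_{ij},\tau_{jj'},\rho_{j'l}$, and apply $(*)$. We have obtained a semigroup in which the defining relations of $\mathcal G$ hold. Since $w=1$ in $\mathcal G$, the systems $w$ and $\iota$ are equivalent. The five servers in (R5) then have joint $g$-value at most $3$, yet they determine four independent files. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $w$, compute $\N(\Pi_w)$ and $\alpha$. By Theorem~\ref{thm:embed}, this network has the promised properties. If $w\ne1$, Lemma~\ref{lem:yes} and parts (a) and (c) give $\dE=2-1/\alpha$. If $w=1$, Lemma~\ref{lem:no} and parts (a) and (b) give $\dE<2-1/\alpha$. An algorithm that distinguished these cases would solve the word problem of $\mathcal G$.
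\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Suppose that no network $\N(\Pi_w)$ satisfies the displayed inequalities. Given $w$, let $M$ be the number of nodes of $\N(\Pi_w)$, and put $\eta=1/\varphi(M)$. Search in parallel for a derivation of $w=1$ from the relators and for a rational $\eta$-code for $\Pi_w$. By Lemma~\ref{lem:yes}, one of the searches succeeds. If a code is found, then
\[
\dE\ge\frac{2\alpha-1}{\alpha+\eta}>2-\frac1\alpha-\eta.
\]
By our supposition, $\dE=2-1/\alpha$, and so $w\ne1$. This would decide the word problem. For the last assertion, a fraction with denominator $q$ that differs from $2-1/\alpha$ differs from it by at least $1/(q\alpha)$.
\end{proof}

\section{Discussion}

We have shown that a delay of one slot in the CSIT turns a problem with three possible answers into an undecidable one. The delay enters the converse only through Lemma~\ref{lem:window}, which fails under instantaneous CSIT because the parents of a node can then cancel one another. The availability of past gains at the transmitters matters as well: it allows the retransmission of $L_j\bb$ with which our scheme meets the outer bound.

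Two natural questions are not settled by our results.
\begin{enumerate}
\item Is the problem undecidable for a fixed threshold? In our construction $\alpha$ grows with the network. The case $\dE=1$ is decidable by \cite{WD}, and the case $\dE=2$ may still admit a graph-theoretic description.
\item Can $\dE$ be computed to any prescribed accuracy? Theorem~\ref{thm:main} concerns exact values. By Corollary~\ref{cor:gap}, the gaps involved have no computable lower bound, so an approximation algorithm would not contradict it.
\end{enumerate}
Positive results on general two-unicast networks with delayed CSIT will have to be of one of these kinds, or otherwise give up exactness or restrict the topology.

\end{document}
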